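\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
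\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Optimal Transport in at Least One Direction:\\ Convex Measures and Gaussian Multicouplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yun and Zemel showed that between two Gaussian measures on a separable Hilbert space, however degenerate, there is an optimal transport map in at least one direction. We extend this theorem in two ways. First, it holds for any two convex measures in the sense of Borell, in particular for any two log-concave measures, and for all measures having densities with respect to these. No moment or non-degeneracy assumption is needed, and we determine exactly in which directions a map exists and when the optimal coupling is unique. Second, for finitely many Gaussian measures and any quadratic cost, some optimal coupling is deterministic over one of the marginals. We identify the marginals that can play this role, and prove that a generic optimal coupling is deterministic over all of them at once. The two extensions cannot be combined: we exhibit three log-concave measures in the plane that have no Monge solution from any marginal.
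\end{abstract}

\section{Introduction}
A solution of the quadratic Kantorovich problem is a coupling, and one would like it to be a map. Brenier's theorem guarantees this on $\R^n$ for an absolutely continuous source \cite{Brenier}, and McCann removed the moment assumptions by working with cyclically monotone couplings \cite{McCann}. In a separable Hilbert space, a map exists if the source vanishes on Gaussian null sets \cite{CM,AGS}, or merely on Lipschitz hypersurfaces \cite{GHS}. By a recent result \cite[Theorem B.3]{Clos}, non-degenerate log-concave measures have the latter property.

These theorems do not cover two measures carried by subspaces neither of which contains the other. In that situation a map from a prescribed source need not exist. Yun and Zemel \cite[Corollary 6.6]{YZ} found that, for Gaussian measures, it is only a matter of choosing the source: an optimal map always exists in at least one direction. Their map is linear and is built from the two covariance operators. Two obstacles keep this construction from going further:
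\begin{enumerate}[leftmargin=*]
\item \textbf{Non-Gaussianity:} Outside the Gaussian family, covariances do not determine the map. In infinite dimension they do not even determine in which direction a map exists (Example~\ref{ex:cube}).
\item \textbf{Several marginals:} Three Gaussian measures in the plane may have no linear Monge solution, whichever of them is taken as the source (Example~\ref{ex:three}).
\end{enumerate}

\subsection{Contribution}
We overcome each obstacle, and show that one cannot overcome both at once.

\paragraph{Two Convex Measures}
Let $\mu$ and $\nu$ each be absolutely continuous with respect to some convex measure on a separable Hilbert space. This covers Gaussian, log-concave, Student and Cauchy laws of any rank. Theorem~\ref{thm:two} shows that an optimal map exists from $\mu$ to $\nu$ or from $\nu$ to $\mu$, and gives exact criteria for each direction and for uniqueness. For Gaussian measures with covariances $\bA$ and $\bB$, an optimal map from the first to the second exists if and only if
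\[
\Ran(\bB^{1/2})\cap\Nul(\bA)=\{0\}\qquad\text{or}\qquad \Ran(\bA^{1/2})\cap\Nul(\bB)\neq\{0\}.
\]
This is strictly weaker than the dimensional inequality that governs linear maps \cite[Theorem 6.5]{YZ}.

The proof rests on two zero-one laws, valid for all convex measures. The first concerns sets whose secants avoid a cone. It uses the overlap of a set with its short-time interpolants, an idea from transport under curvature bounds \cite{Gigli,CH}. The second says that a convex measure either lies on a graph or vanishes on all graphs. For log-concave measures, the first law is essentially contained in \cite[Theorem B.3]{Clos}, and the second is closely related to Krugova's alternative for translates \cite{Krugova}; see also \cite{AK}. We prove both from scratch.

\paragraph{Many Gaussian Measures}
For any finite family of Gaussian measures on a separable Hilbert space and any quadratic cost, attractive or repulsive, there is a Monge solution from at least one marginal (Theorem~\ref{thm:many}). The possible sources are exactly the maximal elements of a natural preorder. Moreover, the Monge solutions form a dense $G_\delta$ subset of the optimal couplings. In $\R^n$, every marginal of largest rank is a source.

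For the attractive cost on $\R^n$, Monge solutions are known to exist when the marginals are absolutely continuous \cite{GS,AC}. The Gaussian problem has been studied at the level of covariances in \cite[Section 4.2]{YZ} and \cite{DPKRG}. For the repulsive cost, Monge solutions exist for uniform measures on a cube \cite{DGN}, but not for all absolutely continuous marginals \cite{GKR}. Our proof combines the switching components of tomography \cite{Lorentz} with the Baire category scheme familiar from differential inclusions \cite{DS}. It does not produce formulas for the maps.

\paragraph{Limits of the Reduction}
The natural common generalization would assert a Monge solution for any finite family of log-concave measures. This is false for every number $m\ge3$ of marginals, already in the plane (Theorem~\ref{thm:counter}). The reduction also fails for two mixtures of Gaussians, for countably many Gaussians, and for two Gaussians with the cost $\|x-y\|^p$ whenever $p\ne2$.

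\medskip
Section~\ref{sec:prelim} recalls convex measures and optimal couplings, and Section~\ref{sec:01} proves the zero-one laws. Sections~\ref{sec:two} and~\ref{sec:many} prove the two main theorems. Section~\ref{sec:limits} contains the counterexamples. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $\HH$ is a real separable Hilbert space and all measures are Borel. We write $\bP_{\VV}$ for the orthogonal projection onto a closed subspace $\VV$, and $\Ran(\cdot)$, $\Nul(\cdot)$ for range and kernel. For a finite signed measure $\sigma$, we denote by $|\sigma|$ its variation, by $\|\sigma\|$ the mass of $|\sigma|$, and by $\tau_h\sigma=\sigma(\cdot-h)$ its translate. The minimum of two measures is written $\mu\wedge\nu$.

A random element $Y$ \emph{is a function of} $X$ if $Y=f(X)$ a.s.\ for some Borel map $f$. Equivalently, the conditional law of $Y$ given $X$ is a.s.\ a Dirac mass. Limits in probability of functions of $X$ are functions of $X$.

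The \emph{direction space} $\VV(\mu)$ of a probability measure $\mu$ is the closed linear span of $\supp\mu-\supp\mu$. Thus $\theta\perp\VV(\mu)$ if and only if $\ip{\theta}{\cdot}$ is $\mu$-a.s.\ constant. If $\mu$ has covariance $\bA$, then $\VV(\mu)=\overline{\Ran(\bA)}$.

\subsection{Convex Measures}
\begin{definition}[Convex Measure \cite{Borell74}]
A probability measure $\mu$ on $\HH$ is \emph{convex} if
\[
\mu\big((1-t)A+tB\big)\ge\min\{\mu(A),\mu(B)\}
\]
for all nonempty compact sets $A,B$ and all $t\in(0,1)$. We denote by $\CC(\HH)$ the class of probability measures that are absolutely continuous with respect to some convex measure.
\end{definition}

This is the largest class in Borell's hierarchy of $s$-concave measures, the case $s=-\infty$. It contains the log-concave measures ($s=0$), hence all Gaussian measures. We use two classical facts.

\begin{theorem}[Borell \cite{Borell75}, Brascamp--Lieb \cite{BL}]\label{thm:borell}\quad
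\begin{enumerate}[leftmargin=*]
\item Let $\mu$ be a convex measure on $\R^n$ whose support has affine hull $L$ of dimension $d\ge1$. Then $\mu$ has a Lebesgue density $f$ on $L$ such that $f^{-1/d}:L\to(0,\infty]$ is convex.
\item Let $t\in(0,1)$, and let $f_0,f_1,h\ge0$ be integrable functions on $\R^d$ such that
\[
h((1-t)z+tz')^{-1/d}\le(1-t)f_0(z)^{-1/d}+tf_1(z')^{-1/d}
\]
whenever $f_0(z)f_1(z')>0$. Then $\int h\ge\min\{\int f_0,\int f_1\}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $\mu$ be a convex measure.
\begin{enumerate}[leftmargin=*]
\item The support of $\mu$ is a convex set, and the images of $\mu$ under continuous affine maps are convex measures. Hence $\CC$ is also stable under such maps.
\item The measure $\mu$ is either a Dirac mass or atomless.
\item If $\mu'\ll\mu$ is a probability measure, then $\VV(\mu')=\VV(\mu)$.
\end{enumerate}
\end{lemma}
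\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part 1 follows from the definition and inner regularity. By part 1 and Theorem~\ref{thm:borell}, the law of $\ip{\theta}{\cdot}$ under $\mu$ is either a Dirac mass or absolutely continuous, which gives part 2. It also shows that a functional which is $\mu'$-a.s.\ constant is $\mu$-a.s.\ constant. The converse is clear, and part 3 follows.
\end{proof}

If $A,B$ are nonempty compact sets, then $A_t=(1-t)A+tB$ lies within distance $t\operatorname{diam}(A\cup B)$ of $A$. Hence every finite measure $\mu$ satisfies
\begin{equation}\label{eq:shrink}
\mu(A_t\setminus A)\to0\qquad(t\downarrow0).
\end{equation}

\subsection{Optimal Couplings}
A set $\Gamma\subset\HH\times\HH$ is \emph{cyclically monotone} if $\sum_{k=1}^n\ip{x_k}{y_{k+1}-y_k}\le0$ for all $n$ and all $(x_1,y_1),\dots,(x_n,y_n)\in\Gamma$, where $y_{n+1}=y_1$. It is \emph{monotone} if this holds for $n=2$. Both properties pass to the closure.

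A coupling of $\mu$ and $\nu$ is called \emph{optimal} if its support is cyclically monotone. When $\mu$ and $\nu$ have finite second moments, these are exactly the minimizers of $\E\|X-Y\|^2$ \cite[Theorem 5.10]{Villani}. Without any moment assumption, the optimal couplings form a nonempty convex set (Lemma~\ref{lem:convex}).

\section{Zero-One Laws}\label{sec:01}

\subsection{Sets Avoiding a Cone}

\begin{proposition}[Cones]\label{prop:cone}
Let $\mu\in\CC(\HH)$, and let $C\not\ni0$ be an open convex cone that meets $\VV(\mu)$. Then $\mu(E)=0$ for every Borel set $E$ with $(E-E)\cap C=\emptyset$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:cone}]
By Lemma~\ref{lem:basic} we may assume that $\mu$ is convex. It is atomless, since $\VV(\mu)\ne\{0\}$.

(Step 1) We claim that any two Borel sets $A',B'$ of positive measure admit a relation
\begin{equation}\label{eq:secant}
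a'=(1-t)a+tb,\qquad a,a'\in A',\quad b\in B',\quad t\in(0,1).
\end{equation}
As $\mu$ is atomless, there are compact sets $A\subset A'$ and $B\subset B'$ with $0<\mu(A)\le\mu(B)$. Then $\mu(A_t)\ge\mu(A)$ for all $t$. By \eqref{eq:shrink}, $A_t$ meets $A$ when $t$ is small.

(Step 2) Let $S=\supp\mu$ and $K=S-C$. The set $K$ is open and convex, and $S\subset\overline K$. We claim that $\mu(K)=1$.

Suppose first that $S\cap K=\emptyset$. By the Hahn--Banach theorem there is $\theta$ with $\ip{\theta}{s'-s}<\ip{\theta}{h}$ for all $s,s'\in S$ and $h\in C$. Taking $s=s'$ shows that $\ip\theta\cdot>0$ on $C$. Letting $h\to0$ shows that $\theta\perp\VV(\mu)$. This is impossible because $C$ meets $\VV(\mu)$. Thus $K$ meets $S$, and $\mu(K)>0$.

If also $\mu(S\setminus K)>0$, apply \eqref{eq:secant} with $A'=S\setminus K$ and $B'=K$. Since $a\in\overline K$ and $b\in K$, we get $a'\in K$, a contradiction.

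(Step 3) Suppose that $\mu(E)>0$. By Step 2, the support of $\mu|_E$ contains a point $x\in K$. Choose $z\in S$ with $z-x\in C$, and neighbourhoods $U\ni x$ and $U'\ni z$ with $U'-U\subset C$. Applying \eqref{eq:secant} to $E\cap U$ and $U'$ gives $a,a'\in E$ with $a'-a=t(b-a)\in C$, a contradiction.
\end{proof}

In particular, a convex measure with $\VV(\mu)=\HH$ vanishes on Lipschitz hypersurfaces. The standard covering argument for monotone operators \cite{Zajicek} now gives a partial form of Brenier's theorem.

\begin{corollary}\label{cor:brenier}
Let $X$ have law $\mu\in\CC(\HH)$. If the law of $(X,Y)$ has monotone support, then $\bP_{\VV(\mu)}Y$ is a function of $X$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:brenier}]
Let $\Gamma$ be the support, $\Gamma(x)=\{y:(x,y)\in\Gamma\}$, and $\bP=\bP_{\VV(\mu)}$. Consider the triples $(p,q,\eps)$ with $p,q$ in a fixed countable dense set, $\eps>0$ rational, and $\|\bP(p-q)\|>2\eps$. For such a triple, let $E$ be the set of $x$ for which $\Gamma(x)$ meets both $\eps$-balls around $p$ and $q$.

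Given $x,x'\in E$, choose $y\in\Gamma(x)$ in the ball around $q$ and $y'\in\Gamma(x')$ in the ball around $p$. The inequality $\ip{y-y'}{x-x'}\ge0$ gives $\ip{p-q}{x-x'}\le2\eps\|x-x'\|$. So $\overline E-\overline E$ avoids the open convex cone $\{h:\ip{p-q}{h}>2\eps\|h\|\}$, which contains $\bP(p-q)$. By Proposition~\ref{prop:cone}, $\mu(\overline E)=0$.

Outside these countably many null sets, $\bP\Gamma(x)$ has at most one point. Hence the conditional law of $\bP Y$ given $X$ is a.s.\ a Dirac mass.
\end{proof}

\subsection{Graphs}

\begin{proposition}[Graphs]\label{prop:graph}
Let the law of $(X,\xi)$ belong to $\CC(\HH\times\R)$. Then either $\xi$ is a function of $X$, or $\PP(\xi=g(X))=0$ for every Borel function $g:\HH\to\R$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Both alternatives pass to absolutely continuous measures, so we may assume that the law $\mu$ of $(X,\xi)$ is convex. Let $\bP_n$ be finite-rank orthogonal projections on $\HH$ increasing to the identity. Put $P_n(x,u)=(\bP_nx,u)$ and $e=(0,1)$, and let $\mu^n$ be the image of $\mu$ under $P_n$. For $r\ge0$ define
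\[
\rho_r=\mu\wedge\tau_{re}\mu,\qquad\rho^n_r=\mu^n\wedge\tau_{re}\mu^n .
\]
If $e\notin\VV(\mu^n)$ for some $n$, then $\xi$ is an affine function of $\bP_nX$ and we are done. So assume that $e\in\VV(\mu^n)$ for all $n$. Then $\mu$ is atomless, and the affine hull of $\supp\mu^n$ has the form $L_n=L_n'\times\R$. Let $d_n=\dim L_n$, and let $f_n$ be the density of $\mu^n$ given by Theorem~\ref{thm:borell}.

(Step 1) For every $r\ge0$ and every compact set $D$,
\begin{equation}\label{eq:mart}
\|\rho_r^n\|\to\|\rho_r\|\qquad\text{and}\qquad\rho^n_r(P_nD)\to\rho_r(D).
\end{equation}
To see this, let $p,q$ be the densities of $\mu$ and $\tau_{re}\mu$ with respect to their average $\lambda$. Let $p_n,q_n$ be their conditional expectations given $P_n$ under $\lambda$. Then $\rho_r^n$ is the image of $(p_n\wedge q_n)\lambda$ under $P_n$. By martingale convergence, $p_n\wedge q_n\to p\wedge q$ in $L^1(\lambda)$. By compactness, the sets $P_n^{-1}(P_nD)$ decrease to $D$. This proves \eqref{eq:mart}.

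(Step 2) Suppose that $\rho_r=0$ for all $r>0$. The conditional density $w$ of $\xi$ given $\bP_nX=x$ is proportional to $f_n(x,\cdot)$, hence quasi-concave. So there is $a\in\R$ such that $w$ is nondecreasing on $(-\infty,a)$ and nonincreasing on $(a,\infty)$. Therefore
\[
\int w(u)\wedge w(u-r)\,\rd u\ \ge\int_{|u-a|>r}w(u)\,\rd u\ \ge\ \frac12\int_{|u-m_n(x)|>2r}w(u)\,\rd u,
\]
where $m_n(x)$ is the median of $w$. The second inequality is trivial if the middle integral is at least $1/2$, and otherwise it holds because $|m_n(x)-a|\le r$. Integrating over $x$ and using \eqref{eq:mart},
\[
\PP\big(|\xi-m_n(\bP_nX)|>2r\big)\le2\|\rho_r^n\|\to0\qquad\text{for every }r>0 .
\]
Hence $\xi$ is a function of $X$.

(Step 3) Suppose that $\rho_r\ne0$ for some $r>0$, and assume for contradiction that the graph of a Borel function has positive $\mu$-measure. Choose a compact set $B$, and a compact subset $A$ of this graph, with $0<\mu(A)\le\rho_r(B)$.

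The density of $\rho^n_s$ on $L_n$ is $g_s(z)=f_n(z)\wedge f_n(z-se)$. The function
\[
g_s(z)^{-1/d_n}=\max\{f_n(z)^{-1/d_n},\,f_n(z-se)^{-1/d_n}\}
\]
is jointly convex in $(z,s)$. So part 2 of Theorem~\ref{thm:borell} applies on $L_n$ to $g_01_{P_nA}$, $g_r1_{P_nB}$ and $g_{tr}1_{P_nA_t}$. It gives
\[
\rho_{tr}^n(P_nA_t)\ge\min\{\mu^n(P_nA),\,\rho^n_r(P_nB)\}.
\]
By \eqref{eq:mart}, $\rho_{tr}(A_t)\ge\mu(A)$ for all $t\in(0,1)$. On the other hand,
\[
\rho_{tr}(A_t)\le\rho_{tr}(A)+\rho_{tr}(A_t\setminus A)\le\mu(A-tre)+\mu(A_t\setminus A).
\]
The sets $A-tre$ are pairwise disjoint, because $A$ lies in a graph. Thus $\mu(A-tre)=0$ for all but countably many $t$. Letting $t\downarrow0$ through such values and using \eqref{eq:shrink}, we get $\mu(A)=0$, a contradiction.
\end{proof}

\begin{definition}
Let $X\sim\mu$, and let $\WW$ be a closed subspace. We call $\mu$ \emph{rigid over} $\WW$ if $X$ is a function of $\bP_\WW X$. We call it \emph{diffuse over} $\WW$ if the conditional law of $X$ given $\bP_\WW X$ is a.s.\ atomless.
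\end{definition}

\begin{corollary}\label{cor:dichotomy}
Every $\mu\in\CC(\HH)$ is either rigid or diffuse over any given closed subspace $\WW$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Let $Z=\bP_\WW X$. If $\mu$ is not rigid, some coordinate $\xi$ of $X$ in an orthonormal basis is not a function of $Z$. The law of $(Z,\xi)$ lies in $\CC(\HH\times\R)$. Let $q_s(Z)$ be the conditional $s$-quantile of $\xi$. By Proposition~\ref{prop:graph}, $\PP(\xi=q_s(Z))=0$ for every rational $s\in(0,1)$. Every atom of a law on $\R$ is one of its rational quantiles. So the conditional law of $\xi$, and hence that of $X$, is a.s.\ atomless.
\end{proof}

\section{Convex Reachability}\label{sec:two}

\begin{definition}[Reachability]
We write $\mu\to\nu$ if there is an optimal coupling $(X,Y)$ of $\mu$ and $\nu$ in which $Y$ is a function of $X$. An optimal coupling is \emph{invertible} if each of $X,Y$ is a function of the other.
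\end{definition}

\begin{theorem}[Two Convex Measures]\label{thm:two}
Let $\mu,\nu\in\CC(\HH)$. Then $\mu\to\nu$ or $\nu\to\mu$. More precisely, with $\VV=\VV(\mu)$ and $\WW=\VV(\nu)$, exactly one of the following four cases occurs:
\begin{center}
\begin{tabular}{lll}
\toprule
 & $\nu$ rigid over $\VV$ & $\nu$ diffuse over $\VV$\\
\midrule
$\mu$ rigid over $\WW$ & unique optimal coupling, & unique optimal coupling,\\
 & which is invertible & $\nu\to\mu$ and $\mu\not\to\nu$\\[4pt]
$\mu$ diffuse over $\WW$ & unique optimal coupling, & infinitely many invertible\\
 & $\mu\to\nu$ and $\nu\not\to\mu$ & optimal couplings\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The four cases are exhaustive by Corollary~\ref{cor:dichotomy}, and they are clearly exclusive. Translating $\mu$ or $\nu$ does not affect the statement, so assume that $\mu(\VV)=\nu(\WW)=1$. For a coupling $(X,Y)$, write $Z=\bP_\WW X$ and $Z'=\bP_\VV Y$. We will use that
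\begin{equation}\label{eq:inner}
\ip xy=\ip{\bP_\WW x}{y}=\ip{x}{\bP_\VV y},\qquad x\in\VV,\ y\in\WW .
\end{equation}

(Step 1) \emph{In an optimal coupling, each of $Z,Z'$ is a function of the other.} By \eqref{eq:inner}, the law of $(Z,Y)$ has monotone support. The law of $Z$ belongs to $\CC(\HH)$ and has direction space $\WW_1=\overline{\bP_\WW\VV}$. By Corollary~\ref{cor:brenier}, $\bP_{\WW_1}Y$ is a function of $Z$. For $v\in\VV$ we have $\ip{v}{Y}=\ip{\bP_\WW v}{\bP_{\WW_1}Y}$, so $Z'$ is a function of $Z$. The converse follows by symmetry.

(Step 2) Fix an optimal coupling $\pi$, and Borel maps $T,S$ with $Z'=T(Z)$ and $Z=S(Z')$ under $\pi$. \emph{A coupling $\pi'$ is optimal if and only if $Z'=T(Z)$ under $\pi'$.}

If $\pi'$ is optimal, so is $(\pi+\pi')/2$ by Lemma~\ref{lem:convex}. By Step 1, a single map $\tilde T$ satisfies $Z'=\tilde T(Z)$ under both $\pi$ and $\pi'$. The law of $Z$ is the same under both, so $\tilde T(Z)=T(Z)$ a.s.

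Conversely, if $Z'=T(Z)$ under $\pi'$, then $(Z,Z')$ has the same law under $\pi$ and $\pi'$. Let $\Gamma\subset\supp\pi$ be a $\sigma$-compact set with $\pi(\Gamma)=1$. Then $\pi'$ is concentrated on the Borel set
\[
\{(x,y)\in\VV\times\WW:\ (\bP_\WW x,\bP_\VV y)\in(\bP_\WW\times\bP_\VV)(\Gamma)\}.
\]
By \eqref{eq:inner}, the inner product on $\VV\times\WW$ depends only on $\bP_\WW x$ and $\bP_\VV y$. So this set is cyclically monotone, and $\pi'$ is optimal.

(Step 3) Suppose that $\nu$ is rigid over $\VV$, say $Y=f(Z')$. By Step 2, every optimal coupling satisfies $Y=f(T(\bP_\WW X))$. So the optimal coupling is unique, and $\mu\to\nu$. In this coupling $Y$ is a function of $Z$. If $X$ is a function of $Y$, it is therefore a function of $Z$, and $\mu$ is rigid over $\WW$. Together with the symmetric argument, this settles the three cases in which at least one measure is rigid.

(Step 4) Suppose that both measures are diffuse. Let $\iota:\HH\to\R$ be a Borel isomorphism. The conditional distribution function $F_Z$ of $\iota(X)$ given $Z$ is a.s.\ continuous. Hence $U=F_Z(\iota(X))$ is uniform on $(0,1)$ and independent of $Z$. Inverting $F_Z$ gives a Borel map $a$ with $X=a(Z,U)$ a.s. In the same way there are Borel maps $u',b$ such that $U'=u'(Y)$ is uniform and independent of $Z'$, and $Y=b(Z',U')$ a.s.

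For $X\sim\mu$ and $c\in[0,1)$, define $Y_c=b(T(Z),\,U+c\bmod1)$. The pair $(T(Z),\,U+c\bmod 1)$ has the law of $(Z',U')$. Consequently $Y_c\sim\nu$, and a.s.
\[
\bP_\VV Y_c=T(Z),\qquad u'(Y_c)=U+c\bmod 1 .
\]
By Step 2, $(X,Y_c)$ is optimal. It is invertible, because $Y_c$ determines both $Z=S(\bP_\VV Y_c)$ and $U$. Distinct values of $c$ give distinct couplings.
\end{proof}

For Gaussian measures, rigidity can be read off the covariances.

\begin{corollary}[Gaussian Reachability]\label{cor:gauss}
Let $\mu,\nu$ be Gaussian with covariances $\bA,\bB$, and put $d(\bB|\bA)=\dim[\Ran(\bB^{1/2})\cap\Nul(\bA)]$. Then $\mu\to\nu$ if and only if $d(\bB|\bA)=0$ or $d(\bA|\bB)>0$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
By Lemma~\ref{lem:gauss}, $\nu$ is rigid over $\overline{\Ran(\bA)}$ if and only if $d(\bB|\bA)=0$. The symmetric statement holds for $\mu$. Now apply Theorem~\ref{thm:two}.
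\end{proof}

\begin{remark}
The operator $\bA^{1/2}$ maps $\Nul(\bB^{1/2}\bA^{1/2})\cap\overline{\Ran(\bA)}$ bijectively onto $\Ran(\bA^{1/2})\cap\Nul(\bB)$. So the criterion of \cite[Theorem 6.5]{YZ} for a \emph{linear} optimal map reads $d(\bB|\bA)\le d(\bA|\bB)$. All optimal maps are therefore nonlinear precisely when $0<d(\bA|\bB)<d(\bB|\bA)$.
\end{remark}

Beyond the Gaussian family, no criterion in terms of covariances is possible.

\begin{example}\label{ex:cube}
Let $(e_k)$ be an orthonormal basis of an infinite-dimensional space $\HH$. Let $\nu$ be the log-concave law of $Y=\sum_k2^{-k}U_ke_k$, with $U_k$ independent and uniform on $[-1,1]$, and let $\bB$ be its covariance. Put $h=\sum_k2^{-k}k^{-1}e_k\in\Ran(\bB^{1/2})$, and let $\mu$ be a Gaussian measure with $\VV(\mu)=h^\perp$.

By the Borel--Cantelli lemma, a.s.\ for every rational $t>0$ each of the inequalities $U_k+t/k>1$ and $U_k-t/k<-1$ holds infinitely often. So $Y$ is a.s.\ the only point of $\supp\nu$ on the line $Y+\R h$. Hence $\nu$ is rigid over $h^\perp$, and $\mu\to\nu$. In contrast, $\mu\not\to N(0,\bB)$ by Corollary~\ref{cor:gauss}.
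\end{example}

\section{Multicoupling Problem}\label{sec:many}
Let $\mu_1,\dots,\mu_m$ be Gaussian measures on $\HH$, and let
\[
c(x)=\ip{x}{\bQ x},\qquad x=(x_1,\dots,x_m)\in\HH^m,
\]
where $\bQ$ is any bounded operator on $\HH^m$. This includes the costs $\sum_{i<j}w_{ij}\|x_i-x_j\|^2$ with weights of either sign. Positive weights $w_{ij}=p_ip_j$ correspond to the barycenter problem.

Let $\OO$ be the set of couplings of $\mu_1,\dots,\mu_m$ that minimize $\int c\,\rd\pi$. The set of all couplings is weakly compact, and $c$ is uniformly integrable over it. So $\OO$ is nonempty, convex, compact and metrizable in the weak topology. Translating the marginals changes the objective by a constant, so we assume that they are centered. The objective is then a linear function of the covariance of $\pi$.

\begin{definition}
A coupling is \emph{Monge over} $i$ if every $X_j$ is a function of $X_i$. We write $j\preceq i$ if $X_j$ is a function of $X_i$ under every $\pi\in\OO$. The index $i$ is \emph{maximal} if $i\preceq j$ implies $j\preceq i$.
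\end{definition}

The relation $\preceq$ is a preorder on a finite set, so a maximal index exists.

\begin{theorem}[Many Gaussian Measures]\label{thm:many}\quad
\begin{enumerate}[leftmargin=*]
\item There is an optimal coupling that is Monge over $i$ if and only if $i$ is maximal. In particular, there is one for at least one index $i$.
\item The optimal couplings that are Monge over all maximal indices simultaneously form a dense $G_\delta$ subset of $\OO$.
\end{enumerate}
\end{theorem}

We first express the preorder through a single covariance operator. We then construct perturbations that preserve both the marginals and the cost.

\subsection{Switching Construction}

\begin{lemma}\label{lem:ref}
There is a Gaussian coupling $\gamma=N(0,\bS)\in\OO$ with the following property: $i\preceq j$ if and only if every $v\in\Ran(\bS^{1/2})$ with $v_j=0$ has $v_i=0$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:ref}]
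For each pair with $i\not\preceq j$, choose an optimal coupling under which $X_i$ is not a function of $X_j$. Let $\pi^*$ be their average, or any optimal coupling if there is no such pair. Then $X_i$ is a function of $X_j$ under $\pi^*$ only if $i\preceq j$. Let $\bS$ be the covariance of $\pi^*$. The measure $\gamma=N(0,\bS)$ has the same marginals and cost as $\pi^*$, so $\gamma\in\OO$. Applying Lemma~\ref{lem:gauss} to $\pi^*$ gives the ``if'' part, and applying it to $\gamma$ gives the ``only if'' part.
\end{proof}

Fix a maximal index, say $1$, and let $J=\{j:j\not\preceq1\}$. If $J=\emptyset$, every optimal coupling is Monge over $1$. So assume that $J\ne\emptyset$.

For $j\in J$, maximality gives $1\not\preceq j$. Lemma~\ref{lem:ref} then provides a vector in $\Ran(\bS^{1/2})$ whose $j$th component vanishes and whose first component does not. List these vectors as $w^1,\dots,w^k$, with repetitions so that $k\ge3$. Choose $\theta\in\HH$ orthogonal to none of their first components, and put $\ell(x)=\ip{\theta}{x_1}$. After rescaling the vectors, we have
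\begin{equation}\label{eq:dirs}
\ell(w^a)=2^{a-1}\quad(1\le a\le k),\qquad\text{and for each $j\in J$, some $w^a$ has $w^a_j=0$.}
\end{equation}

Call a finite signed measure $\sigma$ on $\HH^m$ \emph{smooth} if $\|\tau_h\sigma-\sigma\|\to0$ as $h\to0$ in the span of $w^1,\dots,w^k$. A finite signed measure that is absolutely continuous with respect to a smooth probability measure is smooth (Lemma~\ref{lem:smooth}). Let $\OO_s$ be the set of smooth optimal couplings.

\begin{lemma}\label{lem:dense}
The set $\OO_s$ is dense in $\OO$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $X\sim\pi\in\OO$ and $X'\sim\gamma$ be independent, and let $\pi_\eps$ be the law of $\sqrt{1-\eps}\,X+\sqrt\eps\,X'$. Its marginals are $\mu_1,\dots,\mu_m$, because these are centered Gaussian measures. Its covariance is a convex combination of two optimal covariances, so $\pi_\eps\in\OO$. The vectors $w^a$ lie in the Cameron--Martin space $\Ran(\bS^{1/2})$. By the Cameron--Martin formula \cite[Section 2.4]{Bogachev}, the law of $\sqrt\eps X'$ is smooth. Hence so is the convolution $\pi_\eps$. Finally, $\pi_\eps\to\pi$ weakly as $\eps\downarrow0$.
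\end{proof}

\begin{lemma}[Switching]\label{lem:switch}
Let $\pi\in\OO_s$, and let $g$ be a Borel function on $\HH^m$ with $|g|\le1$ and $\E_\pi[g\mid X_1]=0$. For each $\delta>0$ there are a signed measure $\Delta_\delta$ and a Borel function $\chi_\delta$ of $x_1$, with values $\pm1$, such that $\pi\pm\Delta_\delta\in\OO_s$. Moreover, as $\delta\downarrow0$,
\[
\pi\pm\Delta_\delta\to\pi\ \text{ weakly},\qquad\big\|\Delta_\delta-\tfrac12\chi_\delta\,g\,\pi\big\|\to0 .
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:switch}]
For $\omega\in\{0,1\}^k$ put $h_\omega=\delta\sum_a\omega_aw^a$ and $|\omega|=\sum_a\omega_a$.

(Step 1) \emph{Construction.} Let $\lambda=\bigwedge_\omega\tau_{-h_\omega}\pi$. Then $\tau_{h_\omega}\lambda\le\pi$ for every $\omega$, and in particular $\lambda\le\pi$. By smoothness, $\|\pi-\lambda\|\to0$ as $\delta\downarrow0$.

Let $\bar g$, with $|\bar g|\le1$, be the density of the first marginal of $g\lambda$ with respect to the first marginal of $\lambda$. Put $\sigma=\frac12(g-\bar g(x_1))\lambda$. Then $|\sigma|\le\lambda$, and the first marginal of $\sigma$ vanishes. The first marginal of $g\pi$ also vanishes, so $\|\bar g(x_1)\lambda\|\le\|g\lambda-g\pi\|\le\|\pi-\lambda\|$. Therefore
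\begin{equation}\label{eq:sigma}
\|\sigma-\tfrac12g\pi\|\le\|\pi-\lambda\|\to0 .
\end{equation}

Let $D=\{x:\lfloor\ell(x)/\delta\rfloor\equiv0\bmod2^k\}$. By \eqref{eq:dirs}, the $2^k$ sets $D+h_\omega$ partition $\HH^m$, and membership in each of them depends only on $x_1$. Let $\chi_\delta=(-1)^{|\omega|}$ on $D+h_\omega$, and define
\begin{equation}\label{eq:Delta}
\Delta_\delta=\prod_{a=1}^k(I-\tau_{\delta w^a})\,(1_D\sigma)=\sum_\omega(-1)^{|\omega|}\,1_{D+h_\omega}\,\tau_{h_\omega}\sigma .
\end{equation}
The terms on the right live on disjoint sets, and $|\tau_{h_\omega}\sigma|\le\pi$. Hence $|\Delta_\delta|\le\pi$. So $\pi\pm\Delta_\delta$ are nonnegative and smooth.

(Step 2) \emph{All marginals of $\Delta_\delta$ vanish.} The first marginal of $1_D\sigma$ vanishes, since $1_D$ depends only on $x_1$. The same then holds for its translates, and for $\Delta_\delta$.

If $j\in J$, the product in \eqref{eq:Delta} has a factor $I-\tau_{\delta w^a}$ with $w^a_j=0$. The factors commute, and this one annihilates the $j$th marginal.

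If $j\notin J$, then $x_j=f_j(x_1)$ holds $\pi$-a.e.\ for some Borel map $f_j$, and hence $|\Delta_\delta|$-a.e. So the $j$th marginal is the image of the first under $f_j$, and it vanishes too.

(Step 3) \emph{The cost is unchanged.} For $F=c$, and for every bounded Borel function $F$,
\begin{equation}\label{eq:diff}
\int F\,\rd\Delta_\delta=\int_D\sum_\omega(-1)^{|\omega|}F(x+h_\omega)\,\sigma(\rd x).
\end{equation}
For $F=c$ the sum is a finite difference of order $k\ge3$ of a quadratic polynomial, so it is zero. Thus $\pi\pm\Delta_\delta\in\OO_s$.

(Step 4) \emph{Convergence.} Let $F$ be bounded and Lipschitz. Pairing the terms with $\omega_1=0$ and $\omega_1=1$ in \eqref{eq:diff} gives $|\int F\,\rd\Delta_\delta|\le2^{k-1}\Lip(F)\,\delta\|w^1\|$. This proves weak convergence. Finally, \eqref{eq:Delta} gives
\[
\|\Delta_\delta-\tfrac12\chi_\delta g\pi\|\le\sum_\omega\Big(\|\sigma-\tfrac12g\pi\|+\tfrac12\|\tau_{h_\omega}(g\pi)-g\pi\|\Big).
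\]
The right-hand side tends to zero by \eqref{eq:sigma} and the smoothness of $g\pi$.
\end{proof}

\subsection{Generic Monge Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
(Step 1) \emph{Necessity.} Let $\pi\in\OO$ be Monge over $i$, let $i\preceq j$, and let $\pi'\in\OO$. Since $(\pi+\pi')/2\in\OO$, a single Borel map $f$ satisfies $X_i=f(X_j)$ under both $\pi$ and $\pi'$. So $(X_i,X_j)$ has the same law under both, and $X_j$ is a function of $X_i$ under $\pi'$ as well. Thus $j\preceq i$, and $i$ is maximal.

By Baire's theorem, it remains to show that for each maximal index, the optimal couplings that are Monge over it form a dense $G_\delta$ set. We take this index to be $1$ and assume $J\neq\emptyset$, as above.

(Step 2) \emph{Decrease of the conditional variance.} For a continuous function $\psi:\HH^m\to[0,1]$, define
\[
\Phi_\psi(\pi)=\E_\pi\operatorname{Var}_\pi(\psi\mid X_1)=\inf_f\int\big(\psi(x)-f(x_1)\big)^2\,\pi(\rd x).
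\]
The infimum may be taken over bounded Borel functions $f$, or over bounded continuous ones. The latter choice shows that $\Phi_\psi$ is upper semicontinuous on $\OO$.

Let $\pi\in\OO_s$. Put $\bar\psi=\E_\pi[\psi\mid X_1]$, $g=\psi-\bar\psi$ and $s=\E_\pi[g^2\mid X_1]$, so that $\E_\pi s=\Phi_\psi(\pi)$. Apply Lemma~\ref{lem:switch} to $g$, and test $\Phi_\psi(\pi\pm\Delta_\delta)$ with the uniformly bounded functions $f=\bar\psi\pm\frac12\chi_\delta s$. As $\delta\downarrow0$,
\begin{align*}
\Phi_\psi(\pi\pm\Delta_\delta)&\le\E_\pi\Big[\big(g\mp\tfrac12\chi_\delta s\big)^2\big(1\pm\tfrac12\chi_\delta g\big)\Big]+o(1)\\
&=\Phi_\psi(\pi)-\tfrac14\E_\pi[s^2]\pm\tfrac12\E_\pi[\chi_\delta g^3]+o(1).
\end{align*}
Here we used $\E_\pi[g\mid X_1]=0$ and $\chi_\delta^2=1$. For each $\delta$, choose the sign that makes the cubic term nonpositive. By Jensen's inequality we obtain couplings $\pi_\delta\in\OO_s$ with
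\begin{equation}\label{eq:gain}
\pi_\delta\to\pi,\qquad\limsup_{\delta\downarrow0}\Phi_\psi(\pi_\delta)\le\Phi_\psi(\pi)-\tfrac14\Phi_\psi(\pi)^2 .
\end{equation}

(Step 3) \emph{Baire category.} Let $U\subset\OO$ be open and nonempty. It meets $\OO_s$ by Lemma~\ref{lem:dense}. Let $\alpha\geq0$ be the infimum of $\Phi_\psi$ over $U\cap\OO_s$. By \eqref{eq:gain}, $\alpha\le\Phi_\psi(\pi)-\frac14\Phi_\psi(\pi)^2$ for every $\pi\in U\cap\OO_s$. Letting $\Phi_\psi(\pi)\to\alpha$ gives $\alpha\le\alpha-\alpha^2/4$, so $\alpha=0$. Hence $\{\Phi_\psi<\eps\}$ is open and dense in $\OO$ for every $\eps>0$.

Choose countably many continuous functions $\psi_n:\HH^m\to[0,1]$ that separate points. A coupling is Monge over $1$ if and only if $\Phi_{\psi_n}$ vanishes on it for all $n$. The set of such optimal couplings is $\bigcap_{n,r\ge1}\{\Phi_{\psi_n}<1/r\}$, which is a dense $G_\delta$ set.
\end{proof}

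The rank condition of \cite[Theorem 3.1]{YZ} now extends, as a sufficient condition, to any number of marginals.

\begin{corollary}\label{cor:rank}
If the covariances $\bA_1,\dots,\bA_m$ of the marginals have finite rank, then some optimal coupling is Monge over every index of largest rank.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $\bA_i$ have largest rank, and let $i\preceq j$. As $v$ runs over $\Ran(\bS^{1/2})$, its components $v_i$ and $v_j$ run over $\Ran(\bA_i)$ and $\Ran(\bA_j)$. By Lemma~\ref{lem:ref}, $v_j\mapsto v_i$ is a well-defined linear map from $\Ran(\bA_j)$ onto $\Ran(\bA_i)$. Comparing dimensions shows that it is injective, so $j\preceq i$. Thus $i$ is maximal, and Theorem~\ref{thm:many} applies.
\end{proof}

\begin{example}\label{ex:three}
Let $u_1,u_2,u_3\in\R^2$ be unit vectors with $u_1+u_2+u_3=0$. For $x_i=\xi_iu_i$,
\begin{equation}\label{eq:tripod}
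\sum_{i<j}\|x_i-x_j\|^2=\frac32\sum_i\xi_i^2+\frac12(\xi_1+\xi_2+\xi_3)^2 .
\end{equation}
Let each $\xi_i$ be standard normal. A coupling is optimal for this cost if and only if $\xi_1+\xi_2+\xi_3=0$ a.s., since this is achieved by $\xi_i=\ip{G}{u_i}$ with $G\sim N(0,\mathbf I)$. An affine Monge solution over $1$ would require $\xi_2,\xi_3\in\{\xi_1,-\xi_1\}$, which is impossible. The same holds for the other indices. Nevertheless, by Corollary~\ref{cor:rank} there is an optimal coupling in which each of the three variables determines the other two.
\end{example}

\section{Limits of the Reduction}\label{sec:limits}

\subsection{Three Log-Concave Measures}
We use a theorem of Wang and Wang \cite{WW}; see also \cite{Zimin}. It implies that a law with a nonincreasing density on $[0,1]$ and mean $1/3$ is the common law of three random variables whose sum is a.s.\ equal to $1$. The coupling below consists of a flat triangle and three curves, a shape taken from \cite{WW,GZ}.

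\begin{theorem}\label{thm:counter}
For every $m\ge3$ there are $m$ log-concave measures on $\R^2$ such that no optimal coupling for the cost $\sum_{i<j}\|x_i-x_j\|^2$ is Monge over any index.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
It suffices to treat $m=3$, since we can add Dirac masses as further marginals.

(Step 1) \emph{The marginals.} The law on $[0,1]$ with density proportional to $e^{-\lambda x}$ has mean $1/\lambda-1/(e^\lambda-1)$. This exceeds $1/3$ at $\lambda=2$ and tends to $0$ as $\lambda\to\infty$. Choose $\lambda>2$ for which it equals $1/3$. Put $\beta=e^\lambda/2$ and $k=\beta-2>0$. Let $\kappa$ be the log-concave law on $\R$ with density
\[
c_0e^{-\lambda x}\quad(x\ge0),\qquad c_0e^{\lambda\beta x}\quad(x<0),
\]
where $c_0$ is a normalizing constant. Let $\mu_i$ be the law of $\xi u_i$, with $\xi\sim\kappa$ and $u_i$ as in Example~\ref{ex:three}. By \eqref{eq:tripod}, the problem is to minimize $\E(\xi_1+\xi_2+\xi_3-1)^2$ over couplings of three copies of $\kappa$.

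(Step 2) \emph{A coupling.} Let $D=\{x\in[0,1]^3:x_1+x_2+x_3=1\}$ and $R_1=\{(1+\beta t,-t,-t):t>0\}$. Define $R_2$ and $R_3$ by moving the large coordinate to the second and third place. The theorem of Wang and Wang gives a measure on $D$ with all marginals equal to $\kappa|_{[0,1]}$. Add to it the measure $\frac12c_0e^{-\lambda\beta t}\,\rd t$ on each of the three rays.

Each marginal then has density $c_0e^{-\lambda\beta t}$ at $x=-t$. At $x=1+\beta t$ it has density $c_0e^{-\lambda\beta t}/(2\beta)=c_0e^{-\lambda x}$. So we obtain a coupling $\pi_0$ of three copies of $\kappa$, concentrated on $\Gamma=D\cup R_1\cup R_2\cup R_3$.

(Step 3) \emph{Duality.} For $x\in\R^3$ put $y_i=\max\{x_i-1,0\}$, $t_i=\max\{-x_i,0\}$ and $s=x_1+x_2+x_3-1$. We claim that
\begin{equation}\label{eq:dual}
\sum_{i=1}^3\Big(\frac k\beta\,y_i^2-k\,t_i^2\Big)\le s^2,\qquad\text{with equality if and only if }x\in\Gamma .
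\end{equation}
If all $y_i$ vanish, the inequality is clear, and equality means that $x\in D$. Otherwise we may assume that $y_1>0$. Then $t_1=0$ and $y_1+y_2+y_3\le s+t_2+t_3$, with equality if and only if $x_2,x_3\le0$. By the Cauchy--Schwarz inequality and the identity $1+2/k=\beta/k$,
\[
\sum_iy_i^2\le(s+t_2+t_3)^2\le\frac\beta k\big(s^2+kt_2^2+kt_3^2\big).
\]
Equality holds throughout if and only if $x_2,x_3\le0$ and $s=kt_2=kt_3$, that is, $x\in R_1$. This proves \eqref{eq:dual}.

(Step 4) The left-hand side of \eqref{eq:dual} has the same integral under all couplings. Hence $\pi_0$ is optimal, and every optimal coupling $\pi$ is concentrated on $\Gamma$. Since $R_j=\Gamma\cap\{x_j>1\}$, the restriction of $\pi$ to $R_j$ is determined by the $j$th marginal. So $\pi=\pi_0$ on the three rays. Conditionally on $\xi_1=-t<0$, the pair $(\xi_2,\xi_3)$ therefore takes the values $(1+\beta t,-t)$ and $(-t,1+\beta t)$ with probability $1/2$ each. Thus $\pi$ is not Monge over $1$. By symmetry, it is not Monge over any index.
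\end{proof}

\subsection{Further Counterexamples}
The first example shows that Theorem~\ref{thm:two} does not extend to measures that merely vanish on the Gaussian null sets of their own linear span. Corollary~\ref{cor:dichotomy} is the ingredient that fails.

\begin{example}[Mixtures]
Let $\HH=\HH_0\oplus\R e\oplus\R e'$, and let $(e_k)_{k\ge1}$ be an orthonormal basis of $\HH_0$. With $\eta,g_1,g_2,\dots$ independent and standard normal, put $G=\sum_k2^{-k}g_ke_k$ and $L=\sum_kg_k/k$. Define
\[
\mu=\tfrac12\Law(G+\eta e)+\tfrac12\Law(2G+Le),\qquad\nu=\tfrac12\Law(G+Le')+\tfrac12\Law(2G+\eta e').
\]
The variable $L$ is a function of $G$, but not a continuous linear one. So each measure is a mixture of two Gaussian measures that are non-degenerate on the same closed subspace.

A coupling is optimal if and only if $\bP_{\HH_0}X=\bP_{\HH_0}Y$ a.s. The laws of $G$ and $2G$ are carried by disjoint sets. When the common projection lies in the first set, it determines $Y$ but leaves $X$ conditionally atomless. On the second set the roles are reversed. Hence $\mu\not\to\nu$ and $\nu\not\to\mu$.
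\end{example}

\begin{example}[Countably Many Gaussians]
Let $u_1,u_2,\dots\in\R^2$ be unit vectors spanning distinct lines, with $u_{2j-1}\perp u_{2j}$. Take weights $p_{2j-1}=p_{2j}=2^{-j-1}$, so that $\sum_jp_ju_ju_j^\top=\mathbf I/2$. Let $X_j=\xi_ju_j$ with each $\xi_j$ standard normal. Minimizing $\sum_{i<j}p_ip_j\E\|X_i-X_j\|^2$ amounts to maximizing $\E\|G\|^2$, where $G=2\sum_jp_jX_j$. The identity
\[
\sum_jp_j\big(\xi_j-\ip{G}{u_j}\big)^2=\sum_jp_j\xi_j^2-\tfrac12\|G\|^2
\]
shows that $\E\|G\|^2\le2$, with equality if and only if $\xi_j=\ip{G}{u_j}$ for all $j$. Equality is attained by projecting a standard normal vector.

In any optimal coupling, $G$ thus has standard normal projections onto infinitely many lines. The homogeneous polynomials $u\mapsto\E\ip{G}{u}^n$ are determined by their values on these lines, so $G\sim N(0,\mathbf I)$; compare \cite{Renyi}. No single $X_j$ determines $G$. Hence no optimal coupling is Monge over any index.
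\end{example}

\begin{example}[Other Exponents]
Let $p>0$ with $p\ne2$. Let $X=(\xi,0)$ and $Y=(0,\eta)$, with $\xi\sim N(0,1)$ and $\eta\sim N(1,1)$. The cost $\|X-Y\|^p=(\xi^2+\eta^2)^{p/2}$ depends only on $(\xi^2,\eta^2)$, and the mixed derivative of $(a+b)^{p/2}$ has a constant nonzero sign. So every minimizer couples $|\xi|$ and $|\eta|$ increasingly or decreasingly, and each of them determines the other.

Given these absolute values, $\xi$ has two atoms of equal mass, while $\eta$ has two atoms of different masses. Neither of these laws is an image of the other. Hence there is no optimal map in either direction.
\end{example}

\appendix
\section{Additional Results}

The first part of the next proof is McCann's argument \cite{McCann}. The second part is a truncation argument in the spirit of \cite{BS}.

\begin{lemma}\label{lem:convex}
For any probability measures $\mu,\nu$ on $\HH$, the couplings with cyclically monotone support form a nonempty convex set.
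\end{lemma}
\begin{proof}
Approximate $\mu$ and $\nu$ weakly by finitely supported measures. The optimal couplings of the approximations are tight, so a subsequence converges to a coupling of $\mu$ and $\nu$. Every point of its support is a limit of points of their supports. Hence its support is cyclically monotone.

Now let $\pi,\pi'$ be two such couplings. By Rockafellar's theorem \cite{Rockafellar}, their supports lie in the subdifferentials of proper lower semicontinuous convex functions $\phi$ and $\phi'$. Recall that $\phi(x)+\phi^*(y)\ge\ip xy$, with equality exactly on the closed cyclically monotone set $\partial\phi$. So $u=\phi-\phi'$ is finite $\mu$-a.e., and $v=(\phi')^*-\phi^*$ is finite $\nu$-a.e. Moreover, $u(x)\le v(y)$ holds $\pi$-a.e., and $u(x)\ge v(y)$ holds $\pi'$-a.e.

It follows that $\int\arctan u\,\rd\mu=\int\arctan v\,\rd\nu$, and hence $u(x)=v(y)$ holds $\pi'$-a.e. Thus $\pi'$ is concentrated on $\partial\phi$. So is every convex combination of $\pi$ and $\pi'$.
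\end{proof}

\begin{lemma}\label{lem:gauss}
Let $X$ be a centered random element of a separable Hilbert space with covariance $\bS$, and let $\bL,\bM$ be bounded operators. If $\bM v=0$ for every $v\in\Ran(\bS^{1/2})$ with $\bL v=0$, then $\bM X$ is a function of $\bL X$. If $X$ is Gaussian, the converse holds.
\end{lemma}
\begin{proof}
The condition reads $\Nul(\bL\bS^{1/2})\subset\Nul(\bM\bS^{1/2})$, or equivalently $\Ran(\bS^{1/2}\bM^*)\subset\overline{\Ran(\bS^{1/2}\bL^*)}$. Since $\E\ip{\theta}{X}^2=\|\bS^{1/2}\theta\|^2$, it says that every continuous linear functional of $\bM X$ lies in the $L^2$-closure of those of $\bL X$. This proves the first assertion.

If $X$ is Gaussian, the residual of such a functional after projection onto this closure is independent of $\bL X$. If the residual is also a function of $\bL X$, it must vanish. This proves the converse.
\end{proof}

\begin{lemma}\label{lem:smooth}
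If $\pi$ is a smooth probability measure and $g\in L^1(\pi)$, then $g\pi$ is smooth.
\end{lemma}
\begin{proof}
For bounded Lipschitz $g$, we have $\|\tau_h(g\pi)-g\pi\|\le\|g\|_\infty\|\tau_h\pi-\pi\|+\Lip(g)\|h\|$. Such functions are dense in $L^1(\pi)$, and translations preserve the total variation norm.
\end{proof}

\end{document}
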